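\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}

\title{A Yao--Yao type partition theorem for lines and flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every absolutely continuous measure in $\R^d$ has a convex equipartition into $n$ parts in which every line crosses at most $n^{2.31/\log_2(d+1)+o(1)}$ parts, and that some measures force $n^{1/\lceil\log_2(d+1)\rceil}$ crossings. This determines, up to an absolute constant factor, the exponent in a problem of Manta and Sober\'on. For $k$-flats with $k$ fixed, the optimal exponent also has order $1/\log d$. In high dimensions it is thus much smaller than the exponent $k/(k+1)$ given by the simplicial partition theorem, and much larger than the exponent $k/d$ that polynomial partitions achieve with non-convex cells.
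\end{abstract}

\maketitle

\section{Introduction}

A mass partition theorem cuts a measure into pieces of prescribed size while controlling their shape \cite{RS22}. For range searching and for divide-and-conquer arguments, one wants simple pieces such that each query object cuts few of them. In this paper a \textit{measure} in $\R^d$ is a probability measure with a density. A \textit{convex equipartition} of it into $n$ parts consists of $n$ closed convex sets of measure $1/n$ that cover $\R^d$ and have pairwise disjoint interiors. A \textit{$k$-flat} is an affine subspace of dimension $k$, and it \textit{crosses} a part if it meets the interior of that part.

The subject goes back to the following result \cite{YY85}.

\begin{theorem}[Yao and Yao 1985]\label{thm:yao}
Every measure in $\R^d$ with a smooth positive density has a convex equipartition into $2^d$ parts such that no hyperplane crosses all of them.
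\end{theorem}

For hyperplanes, the behavior with many parts is well understood. Matou\v{s}ek's simplicial partition theorem \cite{Mat92} distributes a finite point set evenly among $n$ simplices so that each hyperplane crosses $O(n^{1-1/d})$ of them, and Chan \cite{Cha12} showed that the simplices can be taken disjoint. This exponent is optimal. Manta and Sober\'on asked what happens for lines \cite[Problem 6.2]{MS21}. We state their question for flats of any dimension.

\begin{problem}\label{prob:main}
Let $1\le k<d$. Find the smallest integer $\chi(n,d,k)$ such that every measure in $\R^d$ has a convex equipartition into $n$ parts in which every $k$-flat crosses at most $\chi(n,d,k)$ parts.
\end{problem}

By counting the hyperplanes that contain the boundaries of a partition, they proved that $\chi(n,d,1)\le n/d+O_d(\log n)$ \cite[Corollary 1.6]{MS21}. The true growth is a smaller power of $n$, so we study the exponent
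\[
e(d,k)=\limsup_{n\to\infty}\frac{\log\chi(n,d,k)}{\log n}.
\]

There are two natural guesses for it. Projecting to $\R^{k+1}$ turns $k$-flats into hyperplanes, and then the methods of \cite{Mat92,Cha12} give the exponent $k/(k+1)$. We are not aware of an earlier exponent for convex parts that improves with $d$. On the other hand, the polynomial partitioning theorem of Guth and Katz \cite{GK15} gives $O(n)$ cells of measure at most $1/n$, of which a $k$-flat meets only $O(n^{k/d})$. Those cells are not convex. We show that both guesses are far from the truth.

\begin{theorem}\label{thm:lines}
For every $d\ge2$,
\[
\frac{1}{\lceil\log_2(d+1)\rceil}\;\le\; e(d,1)\;\le\;\frac{2.31}{\log_2(d+1)}.
\]
\end{theorem}

This is the case $k=1$ of the next two theorems. Define
\[
\Gamma_k=\int_1^\infty\ln\binom{k+\lceil m\rceil}{k}\,\frac{dm}{m^2}.
\]
We check in Lemma \ref{lem:gamma} that $\Gamma_1<1.6<2.31\ln 2$ and that $\Gamma_k\le(1+\ln(k+1))^2$.

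\begin{theorem}\label{thm:upper}
Let $1\le k<d$ and
\[
\gamma>\min\left\{\frac{k}{k+1},\ \frac{\Gamma_k}{\ln(d+1)}\right\}.
\]
There is a constant $C=C(d,k,\gamma)$ such that, for every $n$, every measure in $\R^d$ has a convex equipartition into $n$ parts in which every $k$-flat crosses at most $Cn^\gamma$ parts. The partition can be obtained by successive hyperplane cuts.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $1\le k<d$ and $j=\lceil\log_{k+1}(d+1)\rceil$. For every $n$ there is a measure in $\R^d$, with a smooth positive density, such that each of its convex equipartitions into $n$ parts has a $k$-flat that crosses at least $n^{1/j}$ parts.
\end{theorem}

\begin{corollary}
For each fixed $k$ we have $e(d,k)=\Theta(1/\log d)$ as $d\to\infty$. Moreover, $e(3,1)=1/2$.
\end{corollary}

The lower bound places the measure near a Segre variety. For lines in $\R^3$ this is the hyperbolic paraboloid, whose two rulings are behind Chazelle's lower bound for convex decompositions of polyhedra \cite{Cha84}. Related bounds for lines stabbing triangulations in $\R^3$ appear in \cite{AAS95}.

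The upper bound rests on two ideas. The first is that convexity can be ignored at each step of a recursion. It is enough to find a union of cells of a bounded hyperplane arrangement that has large measure and meets few flats. After $T$ steps such a set splits into a number of convex pieces that is polynomial in $T$, while the gain is exponential in $T$.

The second idea produces that set. We put the measure in the isotropic position of Barthe and Forster \cite{Bar98,For02} and consider level sets of normalized powers $|\langle f,x\rangle|^\beta$ of linear functions. The right power depends on the measure. The value $\beta=2$ suits a measure concentrated near the vertices of a simplex, whereas a rotation invariant measure needs a large $\beta$. A telescoping argument over all scales of $\beta$ shows that one of them works. This argument is modeled on Moser's iteration \cite{Mos60}, and the step between consecutive scales is the Blahut--Arimoto update from information theory \cite{Bla72}. To pass from one good set to a partition, we use the reweighting and test set techniques of Chazelle and Welzl \cite{CW89} and Matou\v{s}ek \cite{Mat92}.

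\subsection{Structure of the paper}

Section \ref{sec:tools} collects notation and preliminary lemmas, including one that turns a partition into small pieces into an exact equipartition. Section \ref{sec:regions} constructs a set of large measure that meets few flats. We prove Theorem \ref{thm:upper} in Section \ref{sec:upper} and Theorem \ref{thm:lower} in Section \ref{sec:lower}. Section \ref{sec:remarks} describes what remains open.

\section{Tools and notation}\label{sec:tools}

We fix $1\le k<d$ and write $D=d+1$. The unit sphere of $\R^D$ is $S^d$.

A \textit{cell} of a finite family of hyperplanes in $\R^d$ is a connected component of the complement of their union. Cells are open and convex, and $m$ hyperplanes have at most $(m+1)^d$ cells. An \textit{$M$-region} is a union of cells of some family of at most $M$ hyperplanes. The intersection of an $M$-region and an $M'$-region is an $(M+M')$-region.

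A \textit{weighted family} $\nu$ is a finitely supported probability measure on the set of $k$-flats. For $S\subset\R^d$, we denote by $\nu[S]$ the total weight of the flats that meet $S$.

\begin{definition}\label{def:admissible}
A number $\gamma\in(0,1)$ is \textit{admissible} if there are constants $M$ and $c,\theta\in(0,1)$, depending only on $d,k,\gamma$, with the following property. For every measure $\mu$ in $\R^d$ and every weighted family $\nu$, there is an $M$-region $S$ such that
\[
\mu(S)\ge c\qquad\text{and}\qquad\nu[S]\le\theta\,\mu(S)^{1-\gamma}.
\]
\end{definition}

We use three standard results, all discussed in \cite[Chapters 6 and 10]{Mat02}.

\begin{itemize}
\item \textit{The $\varepsilon$-net theorem} \cite{HW87}. For every measure in $\R^d$ and $0<\varepsilon<1/2$, there is a set of $O_d(\varepsilon^{-1}\log\varepsilon^{-1})$ points that meets every intersection of two open half-spaces whose measure is at least $\varepsilon$.
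\item \textit{The bound on sign patterns.} A family of $m\ge2$ real polynomials of bounded degree in a bounded number of variables realizes $m^{O(1)}$ sign vectors in $\{-,0,+\}^m$.
\item \textit{The cutting lemma} \cite{CF90}. For every finite weighted set of hyperplanes in $\R^q$ and every $s\ge1$, the space can be subdivided into $O_q(s^q)$ possibly unbounded simplices so that the hyperplanes meeting the interior of any one of them carry at most a $1/s$ fraction of the weight.
\end{itemize}

The next lemma is a continuous form of the normalization in \cite{Bar98,For02}. We include the short proof.

\begin{lemma}\label{lem:isotropic}
Let $\mu$ be a measure in $\R^d$. There is an invertible linear map $A$ of $\R^D$ such that the vectors $\hat x=A(1,x)/|A(1,x)|$ satisfy
\[
\int\langle f,\hat x\rangle^2\,d\mu(x)=\frac1D\qquad\text{for every }f\in S^d.
\]
\end{lemma}

\begin{proof}
Let $u=(1,x)/|(1,x)|$, and consider $F(A)=\int\ln|Au|\,d\mu$ on matrices of determinant $1$. Since $\mu$ vanishes on hyperplanes, compactness gives $\delta\in(0,1)$ with $\mu\{|\langle u,e\rangle|<\delta\}\le1/(2D)$ for every $e\in S^d$. We always have $|Au|\ge\|A\|^{1-D}$, and $|Au|\ge\|A\|\,|\langle u,e\rangle|$ when $e$ is a top singular vector of $A$. Hence $F(A)\ge\ln\delta+\frac12\ln\|A\|$, and $F$ attains its minimum at some $A$.

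Differentiating $F(e^{sX}A)$ at $s=0$ gives $\int\langle X\hat x,\hat x\rangle\,d\mu=0$ for every traceless $X$. Thus $\int\hat x\hat x^{\mathsf T}d\mu$ is a multiple of the identity, and its trace is $1$.
\end{proof}

A \textit{binary space partition} is a finite rooted binary tree in which each node $v$ carries an open convex set $Q_v$. The root carries $\R^d$. The children of an internal node $v$ carry $Q_v\cap\{f<0\}$ and $Q_v\cap\{f>0\}$ for some nonconstant affine function $f$. A flat \textit{visits} $v$ if it meets $Q_v$.

\begin{lemma}\label{lem:exact}
Suppose that every leaf $v$ of a binary space partition has $\mu(Q_v)\le1/n$, and that every $k$-flat visits at most $N$ nodes. Then $\mu$ has a convex equipartition into $n$ parts, obtained by successive hyperplane cuts, in which every $k$-flat crosses at most $N$ parts.
\end{lemma}

\begin{proof}
We prove the following claim by induction from the leaves. If $U\subset Q_v$ is open and convex, and $\mu(U)=a/n$ for a positive integer $a$, then $U$ can be cut successively into $a$ open convex pieces of measure $1/n$, which lie in the sets carried by $a$ distinct nodes of the subtree of $v$. Applying the claim at the root and taking closures proves the lemma.

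If $a=1$, we assign $U$ to $v$. If $a\ge2$, then $v$ is not a leaf. Let $f$ be the function that splits $Q_v$, and put
\[
b=\min\{a-1,\ \lfloor n\,\mu(U\cap\{f<0\})\rfloor\}.
\]
Then $\mu(U\cap\{f<0\})\ge b/n$ and $\mu(U\cap\{f>0\})\ge(a-1-b)/n$. So there are $s\le0\le s'$ with
\[
\mu(U\cap\{f<s\})=\frac bn,\qquad\mu(U\cap\{f>s'\})=\frac{a-1-b}{n}.
\]
We take $s=-\infty$ if $b=0$, and $s'=+\infty$ if $b=a-1$. The middle piece $U\cap\{s<f<s'\}$ has measure $1/n$, and we assign it to $v$. Each of the two outer pieces is empty or lies in the set carried by the corresponding child of $v$, where the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:gamma}
We have $\Gamma_1<1.6$ and $\Gamma_k\le(1+\ln(k+1))^2$.
\end{lemma}

\begin{proof}
Summation by parts gives
\[
\Gamma_k=\sum_{i\ge2}\left(\frac1{i-1}-\frac1i\right)\ln\binom{k+i}{k}
=\ln\binom{k+2}{2}+\sum_{i\ge2}\frac1i\ln\left(1+\frac{k}{i+1}\right).
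\]
The $i$-th term of the last sum is at most $k/(i(i+1))$, so $\Gamma_1\le\ln3+\frac12<1.6$. For general $k$, we have $\ln\binom{k+2}2\le2\ln(k+1)$. The terms with $i\le k+1$ add up to at most $\ln^2(k+1)$, and the remaining terms add up to less than $1$.
\end{proof}

\section{Regions that meet few flats}\label{sec:regions}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:admissible}
Every $\gamma\in(0,1)$ with $\gamma>\Gamma_k/\ln D$ or $\gamma>k/(k+1)$ is admissible.
\end{theorem}

We begin with a family of partitions of unity on the sphere. Let $\beta\ge2$, and let $\rho$ be a probability measure on $S^d$ with a positive density. For $f\in S^d$ and $x\in\R^D\setminus\{0\}$, put
\begin{equation}\label{eq:w}
Z(x)=\int|\langle f,x\rangle|^\beta\,d\rho(f),\qquad w_f(x)=\frac{|\langle f,x\rangle|^\beta}{Z(x)}.
\end{equation}
Then $\int w_f(x)\,d\rho(f)=1$ for every $x$. For a continuous function $w$ on $S^d$ and a linear subspace $W$, let $w^*(W)$ be the maximum of $w$ on $W\cap S^d$.

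The next lemma bounds how many members of this partition of unity are active on a subspace. The bound depends neither on $d$ nor on $\rho$. Quantities of this type are known as total sensitivities \cite{LS10}.

\begin{lemma}\label{lem:sensitivity}
If $W$ has dimension $k+1$ and $m=\lceil\beta/2\rceil$, then
\[
\int w_f^*(W)\,d\rho(f)\le\binom{k+m}{k}.
\]
\end{lemma}

\begin{proof}
Write $s(f)=w_f^*(W)$, which is positive for $\rho$-almost every $f$. Let $d\tau=s\,d\rho$, and let $g_f$ be the orthogonal projection of $s(f)^{-1/\beta}f$ onto $W$. We need to bound the total mass of $\tau$.

Consider the norm $N=Z^{1/\beta}$. For $x\in W$ we have $|\langle g_f,x\rangle|\le N(x)$, with equality for some $x=x_f\ne0$. We also have $\int|\langle g_f,x\rangle|^\beta\,d\tau(f)=N(x)^\beta$. Since $2m\ge\beta$, it follows that
\begin{equation}\label{eq:moment}
\int\langle g_f,x\rangle^{2m}\,d\tau(f)\le N(x)^{2m}\qquad\text{for all }x\in W.
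\end{equation}

Let $E$ be the space of homogeneous polynomials of degree $m$ on $W$, so $\dim E=\binom{k+m}{k}$. The formula $\|q\|^2=\int q(g_f)^2\,d\tau(f)$ defines a Euclidean norm on $E$, because $\rho$ has a positive density. Take an orthonormal basis $(q_i)$ and put $K=\sum_iq_i^2$. By the Cauchy--Schwarz inequality, $q(g)^2\le K(g)\|q\|^2$ for all $q\in E$ and $g\in W$. Choose $q=\langle\,\cdot\,,x_f\rangle^m$ and $g=g_f$. The left side is $N(x_f)^{2m}$, so \eqref{eq:moment} gives $K(g_f)\ge1$. Therefore
\[
\tau(S^d)\le\int K(g_f)\,d\tau(f)=\dim E.\qedhere
\]
\end{proof}

Now we show that, at some scale $\beta$, one of the functions $w_f$ is concentrated enough to outweigh this bound.

\begin{lemma}\label{lem:function}
Let $\gamma\in(0,1)$ satisfy $\gamma\ln D>\Gamma_k$, and let $p=1/(1-\gamma)$. There are constants $\theta\in(0,1)$ and $B\ge1$, depending only on $d,k,\gamma$, with the following property. Let $\mu$ be a probability measure on $S^d$ with $\int\langle f,x\rangle^2\,d\mu(x)=1/D$ for all $f\in S^d$. Let $\nu$ be a finitely supported probability measure on the $(k+1)$-dimensional subspaces of $\R^D$. Then there is a $B$-Lipschitz function $w:S^d\to[0,B]$ such that
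\[
\|w\|_{L^p(\mu)}\ge\frac1B\qquad\text{and}\qquad\int w^*(W)\,d\nu(W)\le\theta\,\|w\|_{L^p(\mu)}.
\]
\end{lemma}

\begin{proof}
We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$.

\textit{Choice of scales.} For integers $t\ge0$, let
\[
\beta_t=2p^t,\qquad\kappa_t=\binom{k+\lceil p^t\rceil}{k}.
\]
The integral of $m^{-2}$ over $[p^t,p^{t+1}]$ equals $\gamma p^{-t}$. Hence $\sum_tp^{-t}\ln\kappa_t\le\Gamma_k/\gamma<\ln D$, and we can fix $\eta>0$ such that
\begin{equation}\label{eq:budget}
\sum_{t\ge0}\frac{\ln\kappa_t+\eta}{\beta_t}\le\frac{\ln D-\eta}{2}.
\end{equation}
Let $\sigma$ be the uniform probability measure on $S^d$. For a unit vector $x$, the norm of $\langle\,\cdot\,,x\rangle$ in $L^\beta(\sigma)$ does not depend on $x$ and tends to $1$ as $\beta\to\infty$. Fix $T\ge1$ such that this norm exceeds $e^{-\eta/2}$ for $\beta=\beta_T$. Both $\eta$ and $T$ depend only on $d,k,\gamma$.

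\textit{The iteration.} We define probability measures $\rho_T,\rho_{T-1},\dots,\rho_0$ on $S^d$, starting with $\rho_T=\sigma$. Given $\rho_t$, let $Z_t$ and $w_{t,f}$ be the functions \eqref{eq:w} for $\rho=\rho_t$ and $\beta=\beta_t$, and put
\[
a_t(f)=\int w_{t,f}\,d\mu.
\]
We have $\int a_t\,d\rho_t=1$. If $t\ge1$, we define $d\rho_{t-1}=a_t\,d\rho_t$.

Since $Z_t\le1$ on $S^d$, Jensen's inequality gives
\[
a_t(f)\ge\int|\langle f,x\rangle|^{\beta_t}\,d\mu(x)\ge D^{-\beta_t/2}.
\]
Thus every $\rho_t$ is at least a fixed positive multiple of $\sigma$, and every $Z_t$ is bounded below on $S^d$ by a fixed positive constant. It follows that there is $B=B(d,k,\gamma)$ such that all the functions $w_{t,f}$ with $0\le t\le T$ are $B$-Lipschitz, take values in $[0,B]$, and satisfy $\|w_{t,f}\|_p\ge a_t(f)\ge1/B$.

\textit{The telescoping sum.} Let
\[
\Lambda_t=\frac1{\beta_t}\int\ln Z_t\,d\mu.
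\]
Our choice of $T$ gives $\Lambda_T>-\eta/2$. At the other end $\beta_0=2$, so $\int Z_0\,d\mu=1/D$ and $\Lambda_0\le-\frac12\ln D$ by Jensen's inequality. Hence $\Lambda_T-\Lambda_0>(\ln D-\eta)/2$. By \eqref{eq:budget}, there is an index $t<T$ with
\begin{equation}\label{eq:jump}
\beta_t(\Lambda_{t+1}-\Lambda_t)>\ln\kappa_t+\eta.
\end{equation}

\textit{Using the good scale.} Put $R=Z_{t+1}/Z_t^p$. Since $\beta_{t+1}=p\beta_t$, we have $w_{t,f}^p=w_{t+1,f}\,R$. Apply Jensen's inequality with the probability measure $w_{t+1,f}\,d\mu/a_{t+1}(f)$ to obtain
\[
p\ln\|w_{t,f}\|_p\ge\ln a_{t+1}(f)+\frac1{a_{t+1}(f)}\int w_{t+1,f}\ln R\,d\mu.
\]
We integrate this inequality against $d\rho_t=a_{t+1}\,d\rho_{t+1}$. The first term on the right contributes $\int a_{t+1}\ln a_{t+1}\,d\rho_{t+1}$, which is nonnegative because $\int a_{t+1}\,d\rho_{t+1}=1$. Since $\int w_{t+1,f}(x)\,d\rho_{t+1}(f)=1$ for each $x$, the second term contributes
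\[
\int\ln R\,d\mu=p\beta_t(\Lambda_{t+1}-\Lambda_t).
\]
Together with \eqref{eq:jump} and one more use of Jensen's inequality, this yields
\[
\int\|w_{t,f}\|_p\,d\rho_t(f)\ge\exp\int\ln\|w_{t,f}\|_p\,d\rho_t(f)>e^\eta\kappa_t.
\]
On the other hand, Lemma \ref{lem:sensitivity} gives
\[
\iint w_{t,f}^*(W)\,d\nu(W)\,d\rho_t(f)\le\kappa_t.
\]
So, for some $f$, the function $w=w_{t,f}$ satisfies the conclusion with $\theta=e^{-\eta}$.
\end{proof}

It remains to pass from this function to one of its level sets.

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
Let $\mu$ be a measure in $\R^d$ and let $\nu$ be a weighted family.

Suppose first that $\gamma>\Gamma_k/\ln D$, and take $p,\theta,B$ from Lemma \ref{lem:function}. Fix $\delta,c\in(0,1)$ such that
\[
B\delta+Bc^{1/p}\le\frac{1-\sqrt\theta}{B}.
\]
By compactness, there is a finite family of linear hyperplanes in $\R^D$ such that any two unit vectors at distance at least $\delta$ are strictly separated by one of them. Its size $M$ depends only on $d$ and $\delta$.

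Consider the map $x\mapsto\hat x$ of Lemma \ref{lem:isotropic}. The image of each $k$-flat spans a subspace of dimension $k+1$. Apply Lemma \ref{lem:function} to the images of $\mu$ and $\nu$, and regard the resulting $w$ as a function on $\R^d$. The linear hyperplanes above pull back to at most $M$ hyperplanes in $\R^d$, and $w$ varies by at most $B\delta$ on each of their cells. Let $u$ be equal to $\inf_Qw$ on each cell $Q$, and equal to zero on the hyperplanes. For $\lambda\ge0$, the set $S_\lambda=\{u>\lambda\}$ is an $M$-region. Since $u\le w$,
\begin{equation}\label{eq:layers}
\int_0^B\nu[S_\lambda]\,d\lambda=\int\Big(\sup_Lu\Big)\,d\nu(L)\le\theta\|w\|_p.
\end{equation}
Minkowski's inequality, applied to $u=\int_0^B\mathbf 1_{S_\lambda}\,d\lambda$, gives
\[
\int_0^B\mu(S_\lambda)^{1/p}\,d\lambda\ge\|u\|_p\ge\|w\|_p-B\delta.
\]
Let $I$ be the set of $\lambda\in[0,B]$ with $\mu(S_\lambda)\ge c$. As $\|w\|_p\ge1/B$, we get
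\[
\int_I\mu(S_\lambda)^{1/p}\,d\lambda\ge\|w\|_p-B\delta-Bc^{1/p}\ge\sqrt\theta\,\|w\|_p.
\]
Comparing with \eqref{eq:layers}, we find $\lambda\in I$ with $\nu[S_\lambda]\le\sqrt\theta\,\mu(S_\lambda)^{1-\gamma}$. Thus $\gamma$ is admissible.

Now suppose that $\gamma>k/(k+1)$. Project onto $\R^{k+1}$, choose a hyperplane containing the projection of each flat of $\nu$, and apply the cutting lemma with parameter $s$. There are at most $Cs^{k+1}$ simplices. The preimage $S$ of the interior of one of them satisfies $\mu(S)\ge1/(Cs^{k+1})$ and $\nu[S]\le1/s$. Since $(k+1)(1-\gamma)<1$, a large fixed $s$ gives $\nu[S]\le\frac12\mu(S)^{1-\gamma}$. The set $S$ is a $(k+2)$-region, so $\gamma$ is admissible.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Throughout this section $\gamma$ is admissible, and implied constants depend only on $d,k,\gamma$ unless we say otherwise. We first iterate Definition \ref{def:admissible} to reach any prescribed scale.

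\begin{lemma}\label{lem:amplify}
For every measure $\mu$, weighted family $\nu$, and real number $s\ge1$, there is an $O(\log2s)$-region $S$ with $\mu(S)\ge1/s$ and $\nu[S]=O(s^{\gamma-1})$.
\end{lemma}

\begin{proof}
Let $M,c,\theta$ be as in Definition \ref{def:admissible}, and start with $S_0=\R^d$. We stop at $S_i$ if $\mu(S_i)<1/(cs)$ or $\nu[S_i]\le1/s$. Otherwise, we condition $\mu$ on $S_i$, condition $\nu$ on meeting $S_i$, and apply the definition. Let $S_{i+1}$ be the intersection of $S_i$ with the resulting $M$-region.

By induction, $S_i$ is an $iM$-region with
\[
\mu(S_i)\ge\frac1s\qquad\text{and}\qquad\nu[S_i]\le\theta^i\mu(S_i)^{1-\gamma}.
\]
So the process stops after $O(\log2s)$ steps. In either stopping case, the last set has $\nu[S_i]\le(cs)^{\gamma-1}$.
\end{proof}

Next we obtain a partition that works for all flats at once. Its parts are not yet convex.

\begin{lemma}\label{lem:coloring}
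There is a constant $A=A(d,k,\gamma)\ge1$ such that the following holds for every sufficiently large integer $r$ and some $M=M(d,k,\gamma,r)$. For every measure $\mu$, there is a family of at most $M$ hyperplanes whose cells can be colored with $r$ colors so that
\begin{itemize}
\item the cells of each color have total measure $1/r$, and
\item every $k$-flat meets cells of at most $Ar^\gamma$ colors.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{A finite supply of hyperplanes.} Take a set $P$ given by the $\varepsilon$-net theorem for $\varepsilon=r^{-2}$, and enlarge it if needed so that it affinely spans $\R^d$. Let $\mathcal H$ be the family of hyperplanes spanned by points of $P$. Then $|\mathcal H|=r^{O(1)}$. Call a set \textit{canonical} if it is a finite union of finite intersections of open half-spaces bounded by members of $\mathcal H$.

We claim that every open half-space $h=\{f>0\}$ contains a canonical set $h'$ with $\mu(h\setminus h')\le Dr^{-2}$. Consider the affine functions $g$ such that, at each point of $P$, the value of $g$ is zero or has the same sign as $f$. They form a pointed polyhedral cone containing $f$. Each extreme ray of this cone vanishes at $d$ affinely independent points of $P$. By Carath\'eodory's theorem, $f$ is a sum of at most $D$ functions $g_i$ on extreme rays. Put $h'=\bigcap_i\{g_i>0\}\subset h$. Each set $\{f>0,\ g_i<0\}$ misses $P$, so it has measure less than $r^{-2}$. This proves the claim.

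Replacing each half-space $h$ by $h'$, we see that every $m$-region $S$ contains a canonical set $S'$ with
\begin{equation}\label{eq:shrink}
\mu(S\setminus S')\le2mDr^{-2}.
\end{equation}

\textit{A finite supply of flats.} Choose an affine function $g$ defining each member of $\mathcal H$. Describe a $k$-flat $L$ by affinely independent points $z_0,\dots,z_k$, and form the matrix whose rows are $(1,\dots,1)$ and the vectors $(g(z_0),\dots,g(z_k))$. The flat meets $\bigcap_i\{\epsilon_ig_i>0\}$, where $\epsilon_i=\pm1$, exactly when the system
\[
\sum_at_a>0,\qquad\epsilon_i\sum_at_ag_i(z_a)>0\quad\text{for all }i
\]
has a solution. By Gordan's theorem, it has none exactly when some minimal linear dependence among these signed rows has positive coefficients. By Cramer's rule, this is decided by the signs of the minors of the matrix.

These minors are $r^{O(1)}$ polynomials of bounded degree in the coordinates of $z_0,\dots,z_k$. By the bound on sign patterns, there is a set $\mathcal T$ of $r^{O(1)}$ flats such that every $k$-flat meets exactly the same canonical sets as some member of $\mathcal T$.

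\textit{Reweighting.} We construct canonical sets $S_i$ and open half-spaces $h_i$ for $i=1,\dots,r-1$. Let
\[
R_i=\R^d\setminus\bigcup_{l<i}(S_l\cap h_l).
\]
The construction will ensure that $\mu(R_i)=(r-i+1)/r$. Give each $L\in\mathcal T$ the weight $2^{|\{l<i\,:\,L\cap S_l\ne\emptyset\}|}$. Let $W_i$ be the total weight, and let $\nu_i$ be the normalized weighted family.

Apply Lemma \ref{lem:amplify} to $\mu$ conditioned on $R_i$, to $\nu_i$, and to $s=(r-i+1)/2$. We get an $O(\log r)$-region whose intersection with $R_i$ has $\mu$-measure at least $2/r$. By \eqref{eq:shrink}, if $r$ is large, this region contains a canonical set $S_i$ with
\[
\mu(S_i\cap R_i)>\frac1r\qquad\text{and}\qquad\nu_i[S_i]=O\big((r-i+1)^{\gamma-1}\big).
\]
Choose $h_i$ so that $\mu(S_i\cap h_i\cap R_i)=1/r$.

Since $W_{i+1}=W_i(1+\nu_i[S_i])$, we have
\[
\log_2W_r\le\log_2|\mathcal T|+O\Big(\sum_{l=2}^rl^{\gamma-1}\Big)=O(r^\gamma).
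\]
Each flat of $\mathcal T$ meets at most $\log_2W_r$ of the sets $S_i$. The same then holds for every $k$-flat.

Finally, consider the cells of $\mathcal H\cup\{\partial h_1,\dots,\partial h_{r-1}\}$. Each cell is contained in, or disjoint from, each set $S_i\cap h_i$. Color a cell by the least $i$ such that it lies in $S_i\cap h_i$, and by $r$ if there is no such $i$. Every color has measure $1/r$, and every $k$-flat meets at most $1+\log_2W_r$ colors.
\end{proof}

We are ready to recover convexity.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Theorem \ref{thm:admissible}, it suffices to prove the bound $Cn^{\gamma+2\varepsilon}$ for every admissible $\gamma$ and every $\varepsilon>0$, where $C$ may also depend on $\varepsilon$. Fix $r$ large enough for Lemma \ref{lem:coloring} and such that $A\le r^\varepsilon$. Let $M$ be the corresponding number of hyperplanes. We may assume that $n\ge2$, and we put $T=\lceil\log_rn\rceil$.

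For each word $\omega$ of length $|\omega|\le T$ in the alphabet $\{1,\dots,r\}$, we define an open set $G_\omega$ of measure $r^{-|\omega|}$. The empty word gets $\R^d$. If $|\omega|<T$, apply Lemma \ref{lem:coloring} to $\mu$ conditioned on $G_\omega$. Let $\mathcal A_\omega$ be the resulting family of hyperplanes, in any order, and let $G_{\omega i}$ be the intersection of $G_\omega$ with the union of the cells of color $i$. By induction, a $k$-flat meets $G_\omega$ for at most $(Ar^\gamma)^t$ words of length $t$.

Let $\mathcal B_\omega$ be the union of the families $\mathcal A_{\omega'}$ over all proper prefixes $\omega'$ of $\omega$. Then $G_\omega$ is a union of cells of $\mathcal B_\omega$. Cut each of these cells by the hyperplanes of $\mathcal A_\omega$, one after another, skipping any cut that misses the current piece. The resulting pieces are exactly the cells that make up $G_{\omega1},\dots,G_{\omega r}$. Doing this for all words of length less than $T$ produces a binary space partition. Each leaf lies in some $G_\omega$ with $|\omega|=T$, so it has measure at most $1/n$.

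Every node belongs to a word $\omega$ with $|\omega|<T$, in the following sense. Its set lies in $G_\omega$, and is a cell of the union of $\mathcal B_\omega$ with an initial segment of $\mathcal A_\omega$. Such a union has at most $TM$ hyperplanes, so at most $(M+1)(TM+1)^d$ nodes belong to each word. Since $r^{T-1}<n$, a $k$-flat visits at most
\[
T\,(Ar^\gamma)^{T-1}(M+1)(TM+1)^d\le n^{\gamma+\varepsilon}\,T(M+1)(TM+1)^d\le Cn^{\gamma+2\varepsilon}
\]
nodes. Lemma \ref{lem:exact} completes the proof.
\end{proof}

\section{Segre varieties and the lower bound}\label{sec:lower}

We need the Loomis--Whitney inequality \cite{LW49}, in the form for products of probability spaces given by Finner \cite{Fin92}. Let $X=((0,1)^k)^j$, and let $\pi_a$ be the projection of $X$ that forgets the $a$-th factor. Then every open set $U\subset X$ satisfies
\begin{equation}\label{eq:LW}
|U|^{j-1}\le\prod_{a=1}^j|\pi_a(U)|,
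\end{equation}
where the bars denote Lebesgue measure.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Note that $j\ge2$. Consider the monomials on $X$ that use at most one variable from each of the $j$ factors, each to the first power. There are $(k+1)^j\ge d+1$ of them. Choose $d$ distinct nonconstant ones as the coordinates of a map $\phi:X\to\R^d$. This map is affine in each factor separately, so it sends every fiber of every $\pi_a$ into a $k$-flat.

Let $\mu_0$ be the image of Lebesgue measure under $\phi$. The composition of a nonzero affine function with $\phi$ is a nonzero polynomial, so $\mu_0$ vanishes on hyperplanes. Since $\mu_0$ has bounded support, compactness shows that
\[
\psi(\delta)=\sup_H\,\mu_0\{x:\operatorname{dist}(x,H)\le\delta\}\longrightarrow0\qquad\text{as }\delta\to0,
\]
where the supremum is over all hyperplanes. Let $\mu_\delta$ be the distribution of $x+\delta^2\xi$, where $x$ has distribution $\mu_0$ and $\xi$ is an independent standard Gaussian vector. It has a smooth positive density.

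Let $C_1,\dots,C_n$ be any convex equipartition of $\mu_\delta$, and choose a separating hyperplane for each pair of parts. If $x$ is at distance greater than $\delta$ from all these hyperplanes, then the closed ball of radius $\delta$ around $x$ lies in the interior of a single part. Hence the open sets $U_i=\phi^{-1}(\operatorname{int}C_i)$ satisfy
\[
|U_i|\ge\frac1n-n^2\psi(\delta)-\Pr\big(|\xi|>1/\delta\big).
\]
Fix $\varepsilon\in(0,1)$ so that the interval $[(1-\varepsilon)n^{1/j},n^{1/j})$ contains no integer. Then fix $\delta$, independently of the partition, so that the right side above is at least $(1-\varepsilon)/n$. By \eqref{eq:LW} and the inequality of arithmetic and geometric means,
\[
\sum_{i=1}^n\frac1j\sum_{a=1}^j|\pi_a(U_i)|\ge\sum_{i=1}^n|U_i|^{(j-1)/j}\ge(1-\varepsilon)n^{1/j}.
\]
The left side is the expected number of sets $U_i$ met by a random fiber of a random projection $\pi_a$. So some fiber meets at least $n^{1/j}$ of them. A $k$-flat containing the image of this fiber crosses all the corresponding parts.
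\end{proof}

Theorem \ref{thm:lines} follows from Theorems \ref{thm:upper} and \ref{thm:lower} together with Lemma \ref{lem:gamma}.

\section{Additional remarks}\label{sec:remarks}

The ham sandwich theorem gives a quick bound that misses the correct order. For $j=\lfloor\log_2d\rfloor+1$, repeated simultaneous bisection yields $j$ hyperplanes that cut a measure into $2^j$ equal parts, and a line crosses at most $j+1$ of these parts. Iterating and applying Lemma \ref{lem:exact} gives $e(d,1)\le\log_2(j+1)/j$. This exceeds the true value by a factor of order $\log\log d$. That argument always works with partitions of one fixed size, whereas Lemma \ref{lem:function} lets the scale depend on the measure.

We have not determined $e(d,1)$ exactly for any $d\ge4$. The constant $2.31$ was not optimized, and we suspect that the Segre varieties are extremal.

\begin{problem}
Is $e(d,1)=1/\lceil\log_2(d+1)\rceil$ for every $d\ge2$? In the first open case, our bounds give $1/3\le e(4,1)\le1/2$.
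\end{problem}

When $k$ grows with $d$, the bounds $1/\lceil\log_{k+1}(d+1)\rceil$ and $\Gamma_k/\ln(d+1)$ differ by a factor of order $\log(k+1)$. This factor appears because the proof of Lemma \ref{lem:function} allows a flat to attain the bound of Lemma \ref{lem:sensitivity} at every scale.

\begin{problem}
Is there an absolute constant $C$ such that $e(d,k)\le C\log(k+1)/\log(d+1)$ for all $1\le k<d$?
\end{problem}

Finally, Manta and Sober\'on also ask for a simultaneous convex equipartition of $d-1$ measures in which every line misses a part \cite[Problem 6.5]{MS21}. Our method does not address that question, since Lemma \ref{lem:exact} restores equal sizes for one measure only.

\end{document}
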